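# Circular seriation in quadratic time, and seriation in the presence of errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Chepoi, Naves and Préa asked whether circular seriation with ties can be solved in subcubic time, and how to approximate a dissimilarity by a circular Robinson one. We recognize both circular and quasi-circular Robinson dissimilarities in $O(n^2)$ time, which is linear in the input size. We also give a constant-factor approximation for fitting a circular Robinson dissimilarity in the $\ell_\infty$ norm. For the classical linear fitting problem, the same method improves the ratio 16 of Chepoi and Seston to 4.

## 1. Introduction

A *dissimilarity* on a set $X$ of $n\ge4$ points is a symmetric function $d\ge 0$ with $d(x,x)=0$. Put
$$m(y;x,z)=\max\{d(x,y),d(y,z)\}.$$
A linear order is *compatible* if $m(y;x,z)\le d(x,z)$ whenever $x<y<z$. If such an order exists, $d$ is *Robinson*.

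In an oriented circular order, the chord $xz$ *crosses* $yw$ if the four points are distinct and $y,w$ lie on different sides of $xz$. The order is *quasi-compatible* if
$$d(x,z)\ge\min\{d(x,y),d(x,w)\}\quad\text{whenever $xz$ crosses $yw$.}\tag{1}$$
It is *compatible* if
$$d(x,z)\ge\min\{m(y;x,z),m(w;x,z)\}\quad\text{whenever $xz$ crosses $yw$.}\tag{2}$$
If such an order exists, $d$ is *quasi-circular Robinson* or *circular Robinson*, respectively. Condition (2) holds if and only if, for all $x\ne y$, one of the two closed arcs with ends $x,y$ is a compatible linear order of its points [7, Section 3].

The *fitting problem* asks for a Robinson, or circular Robinson, dissimilarity $\hat d$ minimizing $\|d-\hat d\|_\infty$.

### Previous results

The *strict* circular classes, defined by strict inequalities, are recognized in $O(n^2)$ time by Armstrong, Guzmán and Sing Long [2] and by Carmona, Chepoi, Naves and Préa [7]. With ties, Brucker and Osswald [6] recognize quasi-circular Robinson dissimilarities in $O(n^3)$ time. The introduction of [7] poses two open problems:

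1. Solve circular seriation in subcubic time, for instance in $O(n^2\log n)$ or in optimal $O(n^2)$ time.
2. Approximate a dissimilarity by a circular Robinson one.

I know of no later solution of either, and the recent account in [3] lists only the strict results. For the quasi-circular class alone, one can obtain $O(n^2\log n)$ by sorting the rows and using Booth's linear-time intersection of PQ-trees [5].

Linear fitting is NP-hard [9]. The best previous approximation ratio I know is 16, due to Chepoi and Seston [10].

### New results

All algorithms below are deterministic. Comparisons and arithmetic on matrix entries have unit cost.

**Theorem 1.** In $O(n^2)$ time one can

- (a) decide whether $d$ is quasi-circular Robinson, and compute a PC-tree of all quasi-compatible orders;
- (b) decide whether $d$ is circular Robinson, and find a compatible circular order.

**Theorem 2.** Robinson fitting has a 4-approximation running in $O(n^3\log n)$ time.

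**Theorem 3.** Circular Robinson fitting has a polynomial-time 29-approximation.

Theorem 1 settles the first problem, and Theorem 3 answers the second for the $\ell_\infty$ norm. Section 7 observes that neither fitting problem has a ratio below 2 unless P = NP. I do not determine the optimal ratios.

### Method

A correspondence between modules and PQ-trees is established in [8]. The nodes of the PQ-tree of a Robinson space are the sets that are intervals in every compatible order and are *modules*, that is, indistinguishable from outside. A P-node has a single distance $\delta$ between its children, and components of graphs defined by $\delta$ govern the tree.

Section 4 carries this view of P-nodes to the circle. Each point sees all other branches of a P-node, except possibly one, at a single distance. Components of threshold graphs then capture the constraints that the tree cannot express.

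For fitting, we use a relaxation. An interval of a linear order becomes a module of a tournament, and being a module is a system of parity equations.

I also use the following known ideas:

- Parity constraints for consecutive ones appear in [15].
- Quicksort turns the modules of a tournament into intervals [16], and is used for rounding in [1].
- Farthest neighbours are used to test compatibility in [7].
- Synchronizing trees by restriction and intersection is as in [4].

## 2. Preliminaries

### PC-trees

A *PC-tree* $T$ has leaf set $X$ and inner nodes of degree at least 3, each a P-node or a C-node. A C-node carries a cyclic order of its edges, given up to reversal. We count nodes of degree 3 as C-nodes, so **P-nodes have degree at least 4**. The *branches* at a node $u$ are the leaf sets of the components of $T-u$.

Choose a *rotation*, meaning a cyclic order of the branches, at every node. The choice is free at a P-node, and there are two choices at a C-node. These choices correspond bijectively to a set $\Pi(T)$ of circular orders of $X$. Three leaves have the orientation of their branches at their *median*, the node at which they lie in three different branches. A *block* is a set that is an arc in every order of $\Pi(T)$.

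We use the following standard facts [13, 11].

**(T1)** $\Pi(T)$ determines $T$. The nonempty proper blocks are the sides of edges and the unions of consecutive branches at C-nodes. Consequently, if $u$ is a P-node and $S$ is a block, then $S$ or $X\setminus S$ lies in one branch at $u$.

**(T2)** Given $S$, an *update* computes in $O(n)$ time the PC-tree of $\{\pi\in\Pi(T): S\text{ is an arc of }\pi\}$, or reports that this set is empty. Call an edge *terminal* if each of its sides meets both $S$ and $X\setminus S$. A successful update with a non-block acts in one of two ways.

- If no edge is terminal, one P-node is replaced by two adjacent nodes. They hold its branches inside and outside $S$, respectively.
- Otherwise the terminal edges form a path, and they are deleted. Each node of the path is split into two halves, holding its branches inside and outside $S$. The nonempty halves are joined to one new C-node. Halves of C-nodes are merged into the new node, and nodes of degree 2 are suppressed.

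**(T3)** For $V\subseteq X$, let $T|_V$ be the subtree spanning $V$, with nodes of degree 2 suppressed. It represents the restrictions to $V$ of the orders in $\Pi(T)$.

The set $\Pi(T)$ is defined by $O(n)$ blocks: the sides of edges, and the unions of two consecutive branches at C-nodes. So $O(n)$ updates intersect two PC-trees in $O(n^2)$ time.

### Peaks

In a graph with edge lengths $d$, let $H_r$ consist of the edges of length at least $r$. Order the edges by length, breaking ties by index. For $\mu\ge0$, an edge $e$ is a *$\mu$-peak* if it is the largest edge of its component in $H_{d(e)-\mu}$. The definition gives two properties.

**(P1)** Distinct $\mu$-peaks $e,e'$ lie in different components of $H_{\min\{d(e),d(e')\}-\mu}$. In particular, they are disjoint.

**(P2)** If $d(e)\ge r$, the component of $H_{r-\mu}$ containing $e$ contains a $\mu$-peak, namely its largest edge.

## 3. Quasi-circular recognition

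Put $F_r(x)=\{y\ne x:d(x,y)\ge r\}$. By (1), an order is quasi-compatible exactly when every $F_r(x)$ is an arc. There may be $\Theta(n^2)$ such sets. We show that $O(n)$ of them suffice, and that these can be found without sorting.

**Lemma 4.** Starting from the star with one P-node, fewer than $2n$ successful updates with non-blocks are possible.

*Proof.* Give weight 1 to a C-node and weight $2k-5$ to a P-node of degree $k$. The two formulas agree for $k=3$. The total weight starts at $2n-5$ and stays positive, so it suffices to show that each update lowers it.

Without terminal edges, a node of degree $k$ becomes two nodes whose degrees sum to $k+2$. Their total weight is $2k-6$.

Otherwise the terminal path has at least two nodes. Each C-node on it disappears. Consider a P-node of degree $k$ on it. Each half has degree at most $k-1$: an interior node loses two path edges, while an end node loses one and has branches both inside and outside $S$. So a single surviving half weighs at most $2k-7$. Two surviving halves have degrees summing to at most $k+1$, and together weigh at most $2k-8$.

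Thus every node of the path loses weight at least 1, while the new node adds 1. ∎

**Lemma 5.** Given $T$ and $x$, in $O(n)$ time one can find an $r$ such that $F_r(x)$ is not a block, or conclude that there is none.

*Proof.* Root $T$ at the leaf $x$, and cut every circular order at $x$. Consider a node with children $1,\dots,k$, numbered in their permitted order if it is a C-node. Let $\mathrm{lo}_i$ and $\mathrm{hi}_i$ be the least and greatest values of $d(x,\cdot)$ below child $i$. Call $(i,l,j)$ a *witness* if
$$i<j,\qquad \mathrm{lo}_l<\min\{\mathrm{hi}_i,\mathrm{hi}_j\},$$
and, at a C-node, $i\le l\le j$.

Suppose some represented order has $a<y<b$ with $a,b\in F_r(x)$ and $y\notin F_r(x)$. At the lowest common ancestor of $a$ and $b$, the children containing $a,y,b$ give a witness.

Conversely, given a witness, take leaves $a,y,b$ attaining $\mathrm{hi}_i,\mathrm{lo}_l,\mathrm{hi}_j$. Some represented order puts $y$ between $a$ and $b$; if $l\in\{i,j\}$, reverse the whole subtree $l$ when necessary. So $r=\min\{\mathrm{hi}_i,\mathrm{hi}_j\}$ is as required.

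One traversal computes all values $\mathrm{lo}$ and $\mathrm{hi}$. At a P-node, compare the least $\mathrm{lo}$ with the second greatest $\mathrm{hi}$. At a C-node, prefix and suffix maxima of $\mathrm{hi}$ test each $l$ in constant time. ∎

*Proof of Theorem 1(a).* Start from the star. For each $x$ in turn, update with the sets found by Lemma 5 until all $F_r(x)$ are blocks. Reject if an update fails. Blocks remain blocks, so the final tree represents exactly the quasi-compatible orders. By Lemma 4 there are $O(n)$ updates and $O(n)$ calls to Lemma 5. ∎

## 4. Circular recognition

The compatible orders need not form a set $\Pi(T)$. For example, let $d=2$ on a perfect matching of six points and $d=1$ on the other pairs. Every order is quasi-compatible, but an order is compatible exactly when the three matching chords cross pairwise. We show that, in general, one matching and some parity equations describe all the additional constraints.

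Let $\mathrm{ecc}(x)=\max_y d(x,y)$, and fix a point $f(x)\ne x$ attaining it. In this section, *peak* means 0-peak of the complete graph on $X$.

A *defect* of a circular order is a tuple $(x,x',y,y')$ such that
$$xy\text{ crosses }x'y',\qquad d(x,y)<\min\{d(x,x'),d(y,y')\}.$$
Comparing (1) with (2), a quasi-compatible order is compatible exactly when it has no defect.

**Lemma 6.** Consider a quasi-compatible order.

- (a) If $(x,x',y,y')$ is a defect, so is $(x,f(x),y,f(y))$.
- (b) For distinct components $K,K'$ of $H_r$, either every edge of $K$ crosses every edge of $K'$, or none does.
- (c) If the order is compatible, the peaks cross pairwise.

*Proof.* (a) Both $x'$ and $f(x)$ are farther from $x$ than $y$ is. By (1), they lie on the same side of $xy$. The same holds for $y'$ and $f(y)$.

(b) Let $ab,ab'$ be edges of $K$, and let $cc'$ be an edge of $K'$. If $cc'$ crossed $bb'$, then $ac$ or $ac'$ would cross $bb'$. By (1), that pair would be an edge of $H_r$, which is impossible. So $ab$ crosses $cc'$ if and only if $ab'$ does. The claim follows from the connectivity of $K$ and, symmetrically, of $K'$.

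(c) Two noncrossing peaks can be labelled $xx'$ and $yy'$ so that $xy$ crosses $x'y'$. By (P1), they form a defect. ∎

### 4.1 P-nodes

Start with the tree $T$ of Theorem 1(a). We maintain the following invariant: all orders in $\Pi(T)$ are quasi-compatible, and all compatible orders belong to $\Pi(T)$.

Fix a P-node. Let $\delta(x)$ be the least distance from $x$ to a point outside the branch containing $x$.

**Lemma 7.** For every $x$, the set $\{y:d(x,y)>\delta(x)\}$ lies in one branch.

*Proof.* This set is a block. Its complement contains $x$ and a point of another branch. Apply (T1). ∎

Call a pair of distinct branches $(S,S')$ *exceptional* if there are $x,h\in S$ with
$$\delta(x)<\delta(h),\qquad \delta(x)<\mathrm{ecc}(x),\qquad f(x)\in S'.$$

**Lemma 8.** If $(S,S')$ is exceptional, then $S\cup S'$ is an arc in every compatible order.

*Proof.* Otherwise $S$ and $S'$ are not adjacent in the rotation. So there are points outside $S\cup S'$ on both sides of the chord $hf(x)$. Choose such a point $z$ on the side opposite to $x$. Lemma 7 gives $d(x,z)=\delta(x)$. Since $d(z,h)\ge\delta(h)>\delta(x)$, the tuple $(x,f(x),z,h)$ is a defect. ∎

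While some P-node has an exceptional pair, update $T$ with $S\cup S'$. This preserves the invariant. Call the final tree *clean*.

Cleaning takes $O(n^2)$ time. By Lemma 7, $\delta(x)$ is the smaller of the distances from $x$ to representatives of any two other branches. So one P-node can be examined in $O(n)$ time. An update splits a node of degree $k$ into nodes of degrees $3$ and $k-1$, and leaves the branches at all other nodes unchanged. Hence $O(n)$ examinations suffice.

**Lemma 9.** Let $T$ be clean, and let the peaks cross pairwise in $\pi\in\Pi(T)$. Then no defect of $\pi$ meets three or more branches of a P-node.

*Proof.* Suppose $(x,x',y,y')$ does, and put $r=\min\{d(x,x'),d(y,y')\}$. Branches are arcs, so a branch containing $x,y$ or $x',y'$ would contain three of the four points. Therefore
$$x,y\text{ lie in different branches, and so do }x',y'.\tag{3}$$
In particular, $\delta(x),\delta(y)\le d(x,y)<r$.

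*Case 1: $\delta(h)<r$ for all $h$.* By Lemma 7, the $H_r$-neighbours of any point lie in one branch. Along a walk in $H_r$, every second point therefore lies in the same branch. So each component meets at most two branches, and $xx'$ and $yy'$ lie in different components.

Both components contain peaks by (P2). By Lemma 6(b), $xx'$ crosses $yy'$. This is impossible, since $xy$ crosses $x'y'$.

*Case 2: $\delta(h)\ge r$ for some $h$, in a branch $S$.* If $x\notin S$, then $d(x,h)\ge r>\delta(x)$, so Lemma 7 gives $x'\in S$. Likewise, $y\notin S$ implies $y'\in S$.

By (3), exactly one of $x,y$ is then in $S$, say $x$. Hence $y'\in S$, and $x'$ lies in a branch $S'\ne S$. Since $d(x,x')>\delta(x)$, Lemma 7 gives $f(x)\in S'$. So $(S,S')$ is exceptional, a contradiction. ∎

### 4.2 All compatible orders

Encode the rotation at each C-node $u$ of the clean tree by a sign $\varepsilon_u$. Consider each pair $x\ne y$ with $d(x,y)<\min\{\mathrm{ecc}(x),\mathrm{ecc}(y)\}$, and the requirement

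> $(x,f(x),y)$ and $(x,f(y),y)$ have the same orientation.

If both medians $u,v$ are C-nodes, this is an equation $\varepsilon_u\varepsilon_v=\pm1$, possibly with $u=v$. Let $E$ be the system of these equations. The other requirements are discarded.

In $O(n^2)$ time, tabulate lowest common ancestors and the branch containing each leaf at each node. Each equation then takes constant time to compute.

**Proposition 10.** An order is compatible if and only if it belongs to $\Pi(T)$, its signs satisfy $E$, and the peaks cross pairwise in it.

*Proof.* A failed equation exhibits a defect. So necessity follows from the invariant and Lemma 6(c).

Conversely, suppose an order with the three properties has a defect. By Lemma 6(a), it has one of the form $(x,f(x),y,f(y))$. By Lemma 9, both relevant medians are C-nodes. Then an equation of $E$ fails. ∎

### 4.3 Proof of Theorem 1(b)

**Finding the peaks.** Form the graph of pairs $xy$ with $d(x,y)=\mathrm{ecc}(x)=\mathrm{ecc}(y)$. The points of a component $K$ share an eccentricity $r$. Keep $K$ if no pair of length $r$ leaves it. The kept sets are exactly the components of graphs $H_r$ whose longest edge has length $r$. Their largest edges are the peaks. This takes $O(n^2)$ time.

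If there is only one peak, it suffices to solve $E$. Otherwise let $V$ be the set of ends of peaks, and let $\sigma$ be the involution of $V$ exchanging the ends of each peak.

The peaks cross pairwise exactly when $\sigma$ is the half-turn of the induced order on $V$. Equivalently, $\sigma$ preserves this oriented circular order, since the half-turn is its only automorphism of order 2.

Compute $T'$ with
$$\Pi(T')=\Pi(T|_V)\cap\sigma\,\Pi(T|_V),$$
and reject if this set is empty. By the uniqueness in (T1), $\sigma$ extends to an involutive automorphism of $T'$, which can be computed using medians. An order of $\Pi(T')$ is $\sigma$-invariant exactly when $\sigma$ carries the rotation at each node $v$ to the rotation at $\sigma v$.

**P-nodes of $T'$.** If $v\ne\sigma v$, choose any rotation at $v$ and transport it to $\sigma v$. If $v=\sigma v$, an invariant rotation exists exactly when $\sigma$ fixes all branches at $v$ or none. Choose one, or reject if there is none.

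**C-nodes of $T'$.** Encode their rotations by signs $\eta_v$. Invariance gives a system $E'$ of equations $\eta_v\eta_{\sigma v}=\pm1$.

**Linking the trees.** Let $u$ be a C-node of $T$ at which at least three branches meet $V$. Group these branches into three nonempty consecutive runs. This partitions $V$ into blocks $V_1,V_2,V_3$ of $T'$. Pick $a_i\in V_i$, and let $v$ be their median in $T'$.

The node $v$ is a C-node. Indeed, the complement of each $V_i$ meets two branches at $v$. If $v$ were a P-node, (T1) would put each $V_i$ in one branch, leaving a fourth branch empty.

Requiring $(a_1,a_2,a_3)$ to have the same orientation in both trees therefore gives an equation $\varepsilon_u\eta_v=\pm1$. Let $E''$ be the system of these equations.

**Solving.** Solve $E\cup E'\cup E''$ by graph search in $O(n^2)$ time. A compatible order and its restriction to $V$ give a solution, so we may reject if there is none.

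Conversely, a solution and the chosen P-rotations give a $\sigma$-invariant order $\rho\in\Pi(T')\subseteq\Pi(T|_V)$. This order induces rotations on $T|_V$. By $E''$, they agree with the signs $\varepsilon$ at the C-nodes of $T$. Use these signs, and extend the rotations at the P-nodes of $T$ arbitrarily. The resulting order restricts to $\rho$ and satisfies $E$. It is compatible by Proposition 10. ∎

## 5. Fitting on the line

For a linear order $\pi$, let $D_\pi(x,y)$ be the $d$-diameter of the closed interval with ends $x\neq y$. For a circular order, let it be the smaller of the diameters of the two closed arcs with these ends. Put
$$\lambda(\pi)=\max_{x\ne y}\bigl(D_\pi(x,y)-d(x,y)\bigr).$$
The linear case of the next lemma is in [10].

**Lemma 11.** The least error of a dissimilarity compatible with $\pi$ is $\lambda(\pi)/2$.

*Proof.* Suppose $\hat d$ is compatible with $\pi$ and has error $\epsilon$. The interval, or one of the arcs, with ends $x,y$ has $\hat d$-diameter $\hat d(x,y)$. So $D_\pi(x,y)\le d(x,y)+2\epsilon$.

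Conversely, let $y$ lie in the interval or arc attaining $D_\pi(x,z)$. Then $D_\pi(x,y),D_\pi(y,z)\le D_\pi(x,z)$, so $D_\pi$ is compatible with $\pi$. Let $d_{\min}$ be the least off-diagonal entry of $d$. The off-diagonal values $\max\{d_{\min},D_\pi-\lambda(\pi)/2\}$ also define a compatible dissimilarity, and its error is at most $\lambda(\pi)/2$. ∎

It therefore suffices to find an order approximating $\lambda^*=\min_\pi\lambda(\pi)$.

### Tournaments and quicksort

Encode a tournament by signs $t(x,y)=-t(y,x)$, with $t(x,y)=1$ when $x\to y$. A vertex $y$ *splits* $\{x,z\}$ if $x\to y\to z$ or $z\to y\to x$. Equivalently, $t(x,y)t(y,z)=1$.

*Quicksort* chooses a pivot $v$ in the current class of vertices. It outputs the recursively sorted in-neighbours of $v$ in the class, then $v$, then the recursively sorted out-neighbours. Every class is an interval of the output.

For $x<y$ in the output, their *separator* is the pivot $v$ of the smallest class containing both. It satisfies
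$$x\le v\le y,\qquad z\to v\ \text{ for }x\le z<v,\qquad v\to z\ \text{ for }v<z\le y.\tag{4}$$

Call a function $g$ *$\mu$-convex* if $g(y)\le\max\{g(x),g(z)\}+\mu$ whenever $y$ splits $\{x,z\}$. The next lemma shows that errors do not accumulate with the recursion depth.

**Lemma 12.** Let $g$ be $\mu$-convex, and let $x<y$ have separator $v$ in any quicksort order. Every $z\in[x,y]$ satisfies
$$g(z)\le\max\{g(x),g(v),g(y)\}+2\mu\le\max\{g(x),g(y)\}+3\mu.$$

*Proof.* The second inequality holds because $v$ equals $x$ or $y$, or splits them.

For the first, assume by symmetry that $v<z<y$. Let $w$ be the separator of $z,y$. By (4), either $w=y$ or $v\to w\to y$. Also, either $z=w$ or $v\to z\to w$. Apply convexity twice. ∎

**Lemma 13.** Suppose $m(y;x,z)\le d(x,z)+\mu$ whenever $y$ splits $\{x,z\}$. Then every row $d(a,\cdot)$ is $\mu$-convex.

*Proof.* Let $x\to y\to z$. The case $a=y$ is trivial. If $a\to y$, then $y$ splits $\{a,z\}$, so $d(a,y)\le d(a,z)+\mu$. If $y\to a$, use $\{x,a\}$ instead. ∎

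### Proof of Theorem 2

**Step 1.** Find the least $\lambda\ge0$ for which the following system, over distinct $x,y,z$, is solvable, and take a solution:
$$t(x,y)t(y,z)=-1\quad\text{whenever } m(y;x,z)>d(x,z)+\lambda.$$
An optimal order solves the system for $\lambda^*$, so $\lambda\le\lambda^*$.

**Step 2.** Run quicksort on this tournament. In each class $C$, choose a pivot $v$ minimizing
$$\theta_C(v)=\max_{a,b\in C}\bigl(d(a,b)-m(v;a,b)\bigr).$$
The first point of $C$ in an optimal order has $\theta_C\le\lambda^*$. Hence so does the chosen pivot.

**Analysis.** Let $x\le a<b\le y$ in the output, and let $v$ be the separator of $x,y$. By Step 1 and (4),
$$d(v,x),\ d(v,y)\le d(x,y)+\lambda.$$
The row $d(v,\cdot)$ is $\lambda$-convex by Lemma 13, and it vanishes at $v$. The first inequality of Lemma 12 gives
$$d(v,a),\ d(v,b)\le d(x,y)+3\lambda.$$
Both $a$ and $b$ belong to the class whose pivot is $v$. Therefore
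$$d(a,b)\le m(v;a,b)+\lambda^*\le d(x,y)+4\lambda^*.$$

**Running time.** There are $O(n^3)$ candidate values of $\lambda$. Each test is a graph search on $O(n^3)$ two-variable equations. So sorting and binary search take $O(n^3\log n)$ time.

For Step 2, sort once for each $v$ the pairs $ab$ by $d(a,b)-m(v;a,b)$. To evaluate $\theta_C(v)$, discard pairs from the top of this list until one lies in $C$. Classes only shrink, so each pair is discarded at most once from each list. ∎

## 6. Fitting on the circle

### 6.1 The relaxation

For four distinct vertices of a tournament, say that $xz$ *crosses* $yw$ if exactly one of $y,w$ splits $\{x,z\}$. Equivalently,
$$t(x,y)\,t(x,w)\,t(z,y)\,t(z,w)=-1.$$
This relation is symmetric in the two pairs. It is unchanged by *switching* a vertex, that is, reversing all its arcs. For a transitive tournament it is the usual crossing of chords.

Find the least $\lambda\ge0$ for which some tournament satisfies
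$$d(x,z)\ge\min\{m(y;x,z),m(w;x,z)\}-\lambda\quad\text{whenever $xz$ crosses $yw$.}\tag{5}$$
For fixed $\lambda$, this condition forbids certain crossings, so it is a linear system over $\mathbb F_2$. There are $O(n^3)$ candidate values, so Gaussian elimination finds $\lambda$ and a solution in polynomial time. An optimal circular order, cut anywhere, satisfies (5) for $\lambda^*$. Hence $\lambda\le\lambda^*$.

Choose $p\ne q$ with $d(p,q)$ maximum, and switch vertices so that $p$ is a source. Partition $X\setminus\{p,q\}$ into
$$L=\{x:x\to q\},\qquad R=\{z:q\to z\}.$$
Define two tournaments:

- $A$ is the tournament on $L$, extended by the source $p$ and the sink $q$.
- $B$ is the tournament on $R$, extended by the source $q$ and the sink $p$.

Call a pair $x\in L$, $z\in R$ *backward* if $z\to x$. Switching all of $\{p\}\cup L$ exchanges the roles of $(p,L,A)$ and $(q,R,B)$, and the same pairs remain backward. Put $\mu=2\lambda$.

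**Lemma 14.** The following statements hold, as do those with the roles exchanged.

- (a) If $x\to y$ in $A$, then $m(x;p,y)\le d(p,y)+\lambda$ and $m(y;x,q)\le d(x,q)+\lambda$.
- (b) If $x\to y\to z$ in $A$, then $m(y;x,z)\le d(x,z)+\mu$.
- (c) If $y$ splits $\{x,x'\}$ in $A$, and $z\in B$, then $d(y,z)\ge\min\{d(x,z),d(x',z)\}-\mu$.
- (d) If $x\to y$ in $A$ and $z\to w$ in $B$, then
$$\min\{d(x,z),d(y,w)\}\ge\min\{d(x,w),d(y,z)\}-\mu.$$

*Proof.* (a) Both claims are trivial if $x=p$ or $y=q$. Otherwise $py$ crosses $xq$. Apply (5) to each of these chords, using the maximality of $d(p,q)$.

(b) If $x=p$ or $z=q$, use (a). Otherwise $xz$ crosses both $yp$ and $yq$. If $m(y;x,z)>d(x,z)+\lambda$, then (5) gives $d(p,z),d(x,q)\le d(x,z)+\lambda$. By (a), $d(y,z)\le d(p,z)+\lambda$ and $d(x,y)\le d(x,q)+\lambda$.

For the remaining parts, we first show that every backward pair $xz$ satisfies
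$$d(x,b),\ d(a,z)\ge d(x,z)-\mu\qquad\text{for all }a\in A,\ b\in B.\tag{6}$$
Here $x\to q\to z\to x$, and $p$ is a source. So $px$ crosses $qz$, and $pz$ crosses $qx$. By (5) and the maximality of $d(p,q)$, all four of these chords have length at least $d(x,z)-\lambda$. For $b\in R$ and $a\in L$, both $xb$ and $az$ cross $pq$. A second application of (5) proves (6).

(c) If $z$ is the same point as $x$ or $x'$, the minimum is 0. If $xz$ or $x'z$ is backward, use (6). Otherwise $z$ does not split $\{x,x'\}$ in $t$. Then $yz$ crosses $xx'$, and (5) applies.

(d) The only possible coincidences are $x=w=p$ and $y=z=q$. In these cases the right-hand minimum is 0. If $xw$ or $yz$ is backward, use (6). Otherwise $x\to y\to z$ in $t$, while $w$ is either the source $p$ or an out-neighbour of both $x$ and $z$. So $xz$ crosses $yw$. Apply (5) to both chords. ∎

### 6.2 Synchronized rounding

Regard $A$ and $B$ as disjoint, with separate copies of $p$ and $q$. From now on, $H_r$ and peaks refer to the complete bipartite graph between $A$ and $B$, with lengths $d$.

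Let $a_1b_1,\dots,a_kb_k$ be the $\mu$-peaks. For $i\ne j$, we have $a_i\to a_j$ if and only if $b_i\to b_j$. Otherwise Lemma 14(d) would give an edge joining the two peaks, contrary to (P1).

Quicksort $A$, always taking as pivot the $a_i$ of least index in the class, if there is one. Quicksort $B$ in the same way with the $b_i$. Other pivots are arbitrary. Then
$$a_i<a_j\iff b_i<b_j.\tag{7}$$
By Lemma 14(c), the function $-d(\cdot,z)$ is $\mu$-convex on $A$ for each $z\in B$. Lemma 12 gives
$$d(a,z)\ge\min\{d(x,z),d(y,z)\}-3\mu\qquad(x\le a\le y\text{ in }A).\tag{8}$$
The same holds with $A$ and $B$ exchanged.

**Lemma 15.** Let $x\le a\le y$ in $A$ and $z\le b\le w$ in $B$. If $d(x,w),d(y,z)\ge r$, then $d(a,b)\ge r-14\mu$.

*Proof.* It suffices to prove $d(x,z)\ge r-8\mu$. Reversing both tournaments and both orders then gives the same bound for $d(y,w)$, and two applications of (8) finish the proof.

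We may assume $x<y$ and $z<w$. Put $s=r-4\mu$.

*Step 1: $xw$ and $yz$ lie in one component of $H_s$.* Suppose not, and let $K,K'$ be their components in $H_{r-\mu}$. By (8), no vertex of $K'$ lies between two neighbours of a vertex of $K$, and vice versa.

Compare an edge of $K$ with an edge of $K'$. Replacing either by an adjacent edge of its component changes neither the order of their $A$-ends nor the order of their $B$-ends. These two orders disagree for $xw$ and $yz$, so they disagree for every such pair of edges. But $K$ and $K'$ contain $\mu$-peaks by (P2). This contradicts (7).

*Step 2: a directed triangle.* If $x\to y$ and $z\to w$, Lemma 14(d) gives the bound. Otherwise, by the symmetry between $A$ and $B$, assume $w\to z$. The separator $v$ of $z,w$ then satisfies
$$z\to v\to w\to z.$$

Take a path from $w$ to $z$ in $H_s$, with $B$-vertices $w=w_0,w_1,\dots,w_l=z$. The condition $v\to w_i\to z$ holds for $i=0$ and fails for $i=l$. Let $i$ be the first index at which it fails. Let $c\in A$ be the vertex between $w_{i-1}$ and $w_i$ on the path.

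One of $v,z$ equals $w_i$ or splits $\{w_{i-1},w_i\}$. By Lemma 14(c), its distance from $c$ is at least $s-\mu$. In the directed triangle $z\to v\to w_{i-1}\to z$, each vertex splits the other two. Applying Lemma 14(c) again gives
$$d(c,v),\ d(c,z)\ge s-2\mu.$$

*Step 3: comparing $c$ with $x$.*

- If $c=x$, we are done.
- If $c\to x$, apply Lemma 14(d) with $w\to z$. It gives $d(x,z)\ge s-3\mu$.
- If $x\to c$, apply Lemma 14(d) with $v\to w$. It gives $d(x,v)\ge s-3\mu$. Since $z$ splits $\{w,v\}$, Lemma 14(c) gives $d(x,z)\ge s-4\mu=r-8\mu$. ∎

### 6.3 Proof of Theorem 3

In the sorted orders, $A$ runs from $p$ to $q$ and $B$ runs from $q$ to $p$. Glue them into a circular order $\pi$. We bound $D_\pi-d$ on every pair.

First let $x\le u<u'\le y$ lie in $A$. By Lemmas 14(b) and 13, the rows of $d$ restricted to $A$ are $\mu$-convex. Lemma 12 gives
$$d(x,u'),\ d(y,u')\le d(x,y)+3\mu.$$
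Applied to the row of $u'$, it then gives $d(u,u')\le d(x,y)+6\mu$. So $D_\pi(x,y)\le d(x,y)+12\lambda$. The same holds in $B$.

Now let $a\in L$, $b\in R$, and $r=D_\pi(a,b)$. The arc with ends $a,b$ through $p$ contains a pair at distance at least $r$. We claim there are $x\le a$ in $A$ and $w\ge b$ in $B$ with
$$d(x,w)\ge r-\lambda.$$
This is immediate if the pair has one point in $A$ and the other in $B$. Otherwise, by Lemma 14(a), one of its points is at distance at least $r-\lambda$ from $p$. Since $p$ is first in $A$ and last in $B$, the claim follows.

The arc through $q$ likewise gives $y\ge a$ and $z\le b$ with $d(y,z)\ge r-\lambda$. By Lemma 15,
$$d(a,b)\ge r-\lambda-14\mu=r-29\lambda.$$
Thus $\lambda(\pi)\le29\lambda^*$, and Lemma 11 completes the proof. ∎

## 7. A lower bound

**Proposition 16.** Unless P = NP, neither fitting problem has a polynomial-time approximation with ratio below 2, even for metrics.

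*Proof.* The unit interval sandwich problem is NP-complete [12]. Given disjoint sets of mandatory and forbidden pairs, it asks for a unit interval graph containing all mandatory pairs and no forbidden pair. A graph is a unit interval graph exactly when it has a linear order in which every pair nested in an edge is an edge [14].

Give mandatory pairs distance 2, forbidden pairs distance 4, and all other pairs distance 3. This is a metric. A linear order has $\lambda(\pi)\le1$ exactly when no forbidden pair is nested in a mandatory pair, and otherwise $\lambda(\pi)=2$.

An order with $\lambda(\pi)\le1$ exists exactly when a sandwich graph does: given the order, take all pairs nested in mandatory pairs. So the optimal error is at most $1/2$ for yes-instances and equals 1 for no-instances.

For the circle, add one point at distance 4 from all others. Cutting a circular order at this point gives a linear order of the original points with the same value of $\lambda$. ∎

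The best possible ratio thus lies in $[2,4]$ on the line and in $[2,29]$ on the circle.

## References

1. N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM* 55 (2008).
2. S. Armstrong, C. Guzmán, C. Sing Long. An optimal algorithm for strict circular seriation. *SIAM J. Math. Data Sci.* 3 (2021). arXiv:2106.05944.
3. P. Asenjo, S. Cavero, M. Soto-Gomez, C. Thraves Caro. T-Robinson spaces: structure, recognition, and applications to real data. arXiv:2608.21248.
4. T. Bläsius, I. Rutter. Simultaneous PQ-ordering with applications to constrained embedding problems. *ACM Trans. Algorithms* 12 (2016).
5. K. S. Booth. *PQ-tree algorithms*. PhD thesis, University of California, Berkeley, 1975.
6. F. Brucker, C. Osswald. Hypercycles and dissimilarities. As reported in [7].
7. M. Carmona, V. Chepoi, G. Naves, P. Préa. A simple and optimal algorithm for strict circular seriation. *SIAM J. Math. Data Sci.* 5 (2023). arXiv:2205.04694.
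8. M. Carmona, V. Chepoi, G. Naves, P. Préa. Modules and PQ-trees in Robinson spaces. arXiv:2306.08800.
9. V. Chepoi, B. Fichet, M. Seston. Seriation in the presence of errors: NP-hardness of $\ell_\infty$-fitting Robinson structures to dissimilarity matrices. *J. Classification* 26 (2009).
10. V. Chepoi, M. Seston. Seriation in the presence of errors: a factor 16 approximation algorithm for $\ell_\infty$-fitting Robinson structures to distances. *Algorithmica* 59 (2011). See also arXiv:0902.1261.
11. S. D. Fink, M. Pfretzschner, I. Rutter. Experimental comparison of PC-trees and PQ-trees. arXiv:2106.14805.
12. M. C. Golumbic, H. Kaplan, R. Shamir. On the complexity of DNA physical mapping. *Adv. Appl. Math.* 15 (1994).
13. W.-L. Hsu, R. M. McConnell. PC trees and circular-ones arrangements. *Theoret. Comput. Sci.* 296 (2003).
14. P. J. Looges, S. Olariu. Optimal greedy algorithms for indifference graphs. *Comput. Math. Appl.* 25 (1993).
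15. R. M. McConnell. A certifying algorithm for the consecutive-ones property. *SODA* 2004.
16. R. M. McConnell, F. de Montgolfier. Linear-time modular decomposition of directed graphs. *Discrete Appl. Math.* 145 (2005).
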